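\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\G}{\varGamma}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\tr}{\,{}^t}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Monodromy of a system of rank $9$]
{The monodromy of a hypergeometric system of rank $9$
from its series solutions}
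\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kaneko, Matsumoto and Ohara on the
monodromy of a hypergeometric system of rank $9$ in two variables.
When the nine series solutions are normalized by Gamma functions, the
standard loop around the singular cubic adds one and the same solution to all
of them. We find this solution from a relation among loops by Lagrange
interpolation. The proof needs no twisted homology, invariant form or
computer algebra.
\end{abstract}
\maketitle

\section{Introduction}
Many hypergeometric functions of several variables reduce to ${}_pF_{p-1}$ on
each coordinate axis. Appell's $F_4$ and Lauricella's $F_C$ do so with $p=2$,
and the Kamp\'e de F\'eriet series
$$
\sum_{m,n=0}^\infty
\frac{(a_1,m+n)(a_2,m+n)(a_3,m+n)}
{(b_1,m)(b_2,m)\,m!\,(b_3,n)(b_4,n)\,n!}\,x_1^mx_2^n,
$$
where $(c,n)=c(c+1)\cdots(c+n-1)$, does so with $p=3$.
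Kaneko, Matsumoto and Ohara \cite{KMO1} study the differential equations of
this series. Their system has rank $9$ and is singular along the two axes and
a cubic curve. Their main theorem \cite[Theorem 5.1]{KMO1} gives the circuit
matrices $M_1,M_2,M_3$ along loops $\rho_1,\rho_2,\rho_3$ around these three
curves; the loops generate the fundamental group by \cite{KMO2}. The matrices
$M_1$ and $M_2$ are diagonal, and the substance of the theorem is a formula
for $M_3$ as a reflection. In this paper, we prove that theorem directly from
the series solutions. It is restated as Theorem \ref{th:monod}.

The proof in \cite{KMO1} starts from four-fold integrals of Euler type.
A vanishing cycle and a count of Euler numbers show that $M_3$ is a reflection,
and the intersection pairing of twisted homology supplies an invariant form.
The form and the special eigenvalue are then computed by restriction to the
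axes. This follows Matsumoto's treatment \cite{Ma} of $F_C$, which takes the
reflection property and the invariant form from Goto \cite{G}. The scheme is
extended to systems of rank $p^m$ in \cite{KMOT2}, where the required facts on
vanishing cycles are deferred to a further paper.

We replace the homological part by two observations. First, the difference of
two Gamma-normalized series solutions of the equation of ${}_3F_2$ is
holomorphic at $1$. Using this at both points where the cubic meets the axes,
we see in Lemma \ref{lem:common} that $\rho_3$ adds a single solution $\Psi$
to each of the nine normalized series. Second, Lagrange interpolation gives a
solution on which two of the three letters $\rho_3$ in $(\rho_2\rho_3)^3$ act
trivially. The action of this word is known from one variable, so we can read
off $\Psi$ in Proposition \ref{prop:Psi}.

The preparations in \S\S\ref{sec:system}--\ref{sec:axis} rest on known ideas,
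and we prove them all. The normalized series occur at the end of
\cite[\S6]{KMO1}. Principal symbols are used to study the rank and the
singular locus in \cite{MO} and \cite{KMOT1}. The relation among loops is
\cite[Proposition 4.1]{KMO1}; see also \cite{Ma} and \cite{KMOT2}. The
monodromy of ${}_3F_2$ is classical; see \cite{BH}, and \cite{BV}, \cite{Ma},
\cite{Mo} for series bases. We obtain it from a Barnes integral and, as in
\cite{Ma}, from the exponents at infinity. Continuing solutions along an axis
through their boundary values is the method by which Matsubara-Heo and Oshima
\cite{MO} solve connection problems.

\section{The system and its series solutions}
\label{sec:system}
Throughout, $i\in\{1,2\}$, $j,j',k,k'\in\{0,1,2\}$, $l\in\{1,2,3\}$, and
$\N=\{0,1,2,\dots\}$. For complex parameters $a_1,a_2,a_3,b_1,\dots,b_4$, put
$$
(b_{10},b_{11},b_{12})=(1,b_1,b_2),\qquad
(b_{20},b_{21},b_{22})=(1,b_3,b_4).
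$$
Let $\a_l$, $\b_n$, $\b_{ij}$ be the images of $a_l$, $b_n$, $b_{ij}$ under
$c\mapsto\exp(2\pi\sqrt{-1}c)$. The system $\cF$ is $L_1f=L_2f=0$, where
$$
L_i=\prod_j(\theta_i+b_{ij}-1)-x_i\prod_l(\theta_1+\theta_2+a_l),
\qquad \theta_i=x_i\frac{\partial}{\partial x_i}.
$$
We assume that
\begin{equation}
\label{eq:cond}
b_{ij}-b_{ij'}\notin\Z\quad(j\ne j'),\qquad a_l-b_{1j}-b_{2k}\notin\Z.
\end{equation}
The hypothesis of \cite[Theorem 5.1]{KMO1} consists of \eqref{eq:cond} and
$\lambda\ne1$, where
$$\lambda=\frac{\b_1\b_2\b_3\b_4}{\a_1\a_2\a_3}.$$

Let $S$ be the curve $x_1x_2R(x)=0$ and let $X=\C^2-S$, where
$$
R(x)=(1-x_1-x_2)^3-27x_1x_2
=\prod_{j,k}\big(1-\omega^jx_1^{1/3}-\omega^kx_2^{1/3}\big)
$$
and $\omega=\exp(2\pi\sqrt{-1}/3)$. We set
$$
\D=\{x\in\C^2\mid |x_1|^{1/3}+|x_2|^{1/3}<1\},\qquad
\Omega=\{x\in\D\mid x_1>0,\ x_2>0\}.
$$
The polynomial $R$ has no zero in $\D$, so the real curvilinear triangle
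$\Omega$ lies in $X$. As $\Omega$ is simply connected, it can serve as a base
point. Powers of $x_1,x_2$ take their principal values on it.

Put $\mu_j=1-b_{1j}$, $\nu_k=1-b_{2k}$ and
$$
G_0(s)=\prod_l\G(a_l+s),\qquad G_i(s)=\prod_j\G(b_{ij}+s).
$$
Our normalized series are
\begin{equation}
\label{eq:Phi}
\Phi_{jk}(x)=\sum_{s\in\mu_j+\N}\ \sum_{t\in\nu_k+\N}
\frac{G_0(s+t)}{G_1(s)G_2(t)}\,x_1^sx_2^t.
\end{equation}
All coefficients are finite and non-zero by \eqref{eq:cond}. Dividing
$\Phi_{jk}$ by its leading coefficient gives the series $F_{jk}$ of
\cite{KMO1}. By Stirling's formula, the coefficient of
$x_1^{\mu_j+m}x_2^{\nu_k+n}$ is bounded by $\binom{m+n}{m}^3$ times a
polynomial in $m+n$. Since
$$
\binom{m+n}{m}^3|x_1|^m|x_2|^n\le\big(|x_1|^{1/3}+|x_2|^{1/3}\big)^{3(m+n)},
$$
the power series $x_1^{-\mu_j}x_2^{-\nu_k}\Phi_{jk}$ converges on $\D$.

\begin{proposition}
\label{prop:basis}
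Local solutions of $\cF$ continue analytically along every path in $X$.
The nine series $\Phi_{jk}$ form a basis of the space $V$ of solutions at a
point of $\Omega$.
\end{proposition}

\begin{proof}
Write $\xi_i$ for the symbol of $\theta_i$. The principal symbol of $L_i$ is
$\sigma_i=\xi_i^3-x_i(\xi_1+\xi_2)^3$. A common zero $\xi\ne0$ of $\sigma_1$
and $\sigma_2$ can be scaled so that $\xi_1+\xi_2=1$, and then $x_i=\xi_i^3$
and $R(x)=0$. Hence the two cubic forms are coprime for $x\in X$, and the map
$(u_1,u_2)\mapsto u_1\sigma_1+u_2\sigma_2$ is injective on pairs of binary
forms of degree $d\le2$.

For $d=2$, it is a bijection onto the six-dimensional space of quintic forms.
So the equations $\theta_1^m\theta_2^nL_if=0$ $(m+n=2)$ express the fifth
derivatives of a solution $f$ through
$J=(\theta_1^m\theta_2^nf)_{m+n\le4}$. This gives a linear system $dJ=\Xi J$,
where $\Xi$ is a matrix of holomorphic $1$-forms on $X$. Integration along
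rays extends a solution from the center of any ball in $X$ to the whole ball.
This proves the first assertion, and shows that $f$ is determined by the value
$J(x)\in\C^{15}$ at one point. By the injectivity for $d=0,1$, the six
equations $\theta_1^m\theta_2^nL_if=0$ $(m+n\le1)$ are independent linear
conditions on $J(x)$. Thus $\dim V\le9$.

The series \eqref{eq:Phi} are solutions, because $\G(s+1)=s\G(s)$ and
$1/G_1(\mu_j-1)=1/G_2(\nu_k-1)=0$. They are linearly independent, because the
pairs $(\mu_j,\nu_k)$ are distinct modulo $\Z^2$.
\end{proof}

\section{Loops in the complement of the singular locus}
\label{sec:loops}
The three open sides of $\Omega$ lie on $x_1=0$, $x_2=0$ and
$x_1^{1/3}+x_2^{1/3}=1$. They consist of smooth points of $S$; on the third
side, only one of the nine factors of $R$ vanishes, by the triangle
inequality. Let $\rho_1,\rho_2,\rho_3$ be the loops which approach the
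respective sides within $\Omega$, go once positively around $S$ in a small
transversal disc, and return. Each side is connected, so the homotopy class
does not depend on the point approached. In particular, these are the loops of
\cite[\S4]{KMO1}.

Let $\cM_\rho\in GL(V)$ be the continuation along a loop $\rho$, and write
$\cM_n=\cM_{\rho_n}$. From \eqref{eq:Phi} we have
\begin{equation}
\label{eq:M1M2}
\cM_1\Phi_{jk}=\b_{1j}^{-1}\Phi_{jk},\qquad
\cM_2\Phi_{jk}=\b_{2k}^{-1}\Phi_{jk}.
\end{equation}

Near the vertex $(1,0)$, we use the coordinates $w=1-x_1^{1/3}$ and $x_2$.
Fix $r>0$ so small that, in the bidisc $W=\{|w|\le r,\ |x_2|\le2r^3\}$, the
curve $S$ is given by $x_2(x_2-w^3)=0$. For $0<\e<r^3$, let $\gamma$ be the
positive circle $|w|=r$, $x_2=\e$, based at the point $P=(r,\e)$ of $\Omega$.
Its $x_1$-coordinate goes once positively around $1$.

\begin{lemma}
\label{lem:loop}
We have $\cM_\gamma\cM_2^3=(\cM_3\cM_2)^3$.
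\end{lemma}

\begin{proof}
The disc $w=r$ in $W$ meets $S$ at $x_2=0$ and $x_2=r^3$, and the open segment
between these points lies in $\Omega$. Join $P$ to a point $Q$ of the boundary
circle $|x_2|=2r^3$ by a segment parallel to the imaginary axis. The boundary
circle, attached to $P$ in this way, is a loop $\delta$ equal to
$\rho_2\rho_3$ or $\rho_3\rho_2$, depending on the direction of the segment.
Choose the direction for which $\cM_\delta=\cM_3\cM_2$.

The circle $|\zeta|=1$ acts on $W-S$ by $(w,x_2)\mapsto(\zeta w,\zeta^3x_2)$.
Rotating the segment $PQ$ gives a homotopy between the orbit of $P$ and the
orbit of $Q$ attached by this segment. The orbit of $P$ lies on the torus
$\{|w|=r,\ |x_2|=\e\}\subset X$, where it is homotopic to the product of the
commuting loops $\gamma$ and $\rho_2^3$. The orbit of $Q$ lies in the solid
torus $\{|w|\le r,\ |x_2|=2r^3\}\subset X$, so it gives $\delta^3$.
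\end{proof}

\section{Reduction to one variable}
\label{sec:axis}
We set
$$
A(z)=\prod_l\Big(1-\frac z{\a_l}\Big),\quad
p_j=\prod_{j'\ne j}\Big(1-\frac{\b_{1j}}{\b_{1j'}}\Big)^{-1},\quad
q_k=\prod_{k'\ne k}\Big(1-\frac{\b_{2k}}{\b_{2k'}}\Big)^{-1}.
$$
Up to the factor $1/G_2(\nu_k)$, the coefficient of $x_2^{\nu_k}$ in
$\Phi_{jk}$ is $\f_{jk}(x_1)$, where
$$
\f_{jk}(z)=\sum_{s\in\mu_j+\N}\frac{G_0(s+\nu_k)}{G_1(s)}\,z^s\qquad(0<z<1).
$$

\begin{lemma}
\label{lem:3F2}
\begin{enumerate}
\item The differences $\f_{jk}-\f_{0k}$ extend holomorphically to $z=1$.
\item A positive turn around $z=1$ changes $\f_{0k}$ into
$$\f_{0k}-\sum_jp_jA(\b_{1j}\b_{2k})\f_{jk}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $j\ne0$ and $K(s)=\cot\pi(s-\mu_j)-\cot\pi s$. Take a large real
number $\kappa$ such that $K$ has no pole on the line $\re s=\kappa$. The
function $K$ has period $1$ and is $O(e^{-2\pi|\im s|})$ on this line. On
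$\re s\ge\kappa$, the quotient $G_0(s+\nu_k)/G_1(s)$ is holomorphic, and it has
polynomial growth by Stirling's formula. Hence
$$
\frac1{2\sqrt{-1}}\int_{\re s=\kappa}\frac{G_0(s+\nu_k)}{G_1(s)}K(s)z^s\,ds,
$$
taken downwards, is holomorphic for $|\arg z|<2\pi$. For $0<z<1$, the same
integral over $\re s=\kappa+n$ tends to $0$ as $n\to\infty$ in $\N$. By the
residue theorem, the displayed integral equals $\f_{jk}-\f_{0k}$ with the
finitely many terms having $\re s<\kappa$ removed. Those terms are also
holomorphic at $1$.

(2) The series $\f_{0k},\f_{1k},\f_{2k}$ form a basis of solutions of
$$
\Big[\prod_j(\theta+b_{1j}-1)-z\prod_l(\theta+a_l+\nu_k)\Big]\f=0,
\qquad\theta=z\frac d{dz}.
$$
This is a Fuchsian equation with singular points $0,1,\infty$ and exponents
$a_l+\nu_k$ at $\infty$. Let $T_0$ and $T_1$ be the continuations along
positive turns around $0$ and $1$. Then $T_0\f_{jk}=\b_{1j}^{-1}\f_{jk}$, and
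by (1), $T_1$ adds the same solution $\sum_jd_j\f_{jk}$ to all three series.
The product $T_1T_0$ is the continuation along a large positive circle, so its
eigenvalues are the $\b_{2k}/\a_l$, counted with multiplicity. It differs from
the diagonal operator $T_0$ by an operator of rank at most one. Expanding
$\det(1-uT_1T_0)$, we therefore get
$$
A(u\b_{2k})=\prod_j\Big(1-\frac u{\b_{1j}}\Big)
-\sum_j\frac{u\,d_j}{\b_{1j}}\prod_{j'\ne j}\Big(1-\frac u{\b_{1j'}}\Big).
$$
At $u=\b_{1j}$, this reads $d_j=-p_jA(\b_{1j}\b_{2k})$.
\end{proof}

To return to two variables, we define, for a function $f(x_1)$,
$$
E_kf=\sum_{n=0}^\infty\frac{x_2^n}{G_2(\nu_k+n)}
\Big[\prod_l(\theta_1+a_l+\nu_k,n)\Big]f(x_1).
$$
The operator in brackets multiplies $x_1^s$ by $G_0(s+\nu_k+n)/G_0(s+\nu_k)$.
Hence, on $\Omega$,
\begin{equation}
\label{eq:E}
\Phi_{jk}=x_2^{\nu_k}E_k\f_{jk}.
\end{equation}
The next lemma applies in particular at $z_0=1$.

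\begin{lemma}
\label{lem:E}
If $f$ is holomorphic at a point $z_0\ne0$, then $E_kf$ converges uniformly on
a neighborhood of $(z_0,0)$ in $\C^2$.
\end{lemma}

\begin{proof}
In the coordinate $\log x_1$, the operator $\theta_1$ is differentiation, and
$f$ is bounded on a disc of some radius $2\tau$ about $\log z_0$. The operator
in brackets is a product of $3n$ factors $\theta_1+c$ with $|c|=O(n)$. Apply
Cauchy's inequality to each factor in turn, shrinking the radius by
$\tau/(3n)$ each time. On the disc of radius $\tau$, the result is bounded by
$(Cn)^{3n}$, with $C$ independent of $n\ge1$. Since $n^n\le e^nn!$ and
$n!^3/G_2(\nu_k+n)$ has polynomial growth, the series converges uniformly for
small $|x_2|$.
\end{proof}

Cover the circle $|w|=r$ by finitely many discs as in Lemma \ref{lem:E}, and
take $\e$ small. Then \eqref{eq:E} can be continued along $\gamma$ term by
term, and Lemma \ref{lem:3F2} (2) gives
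\begin{equation}
\label{eq:gamma}
\cM_\gamma\Phi_{0k}=\Phi_{0k}-\sum_jp_jA(\b_{1j}\b_{2k})\Phi_{jk}.
\end{equation}

\section{The circuit matrices}
\label{sec:monod}

\begin{lemma}
\label{lem:common}
There is a solution $\Psi\in V$ such that $\cM_3\Phi_{jk}=\Phi_{jk}+\Psi$ for
all $j,k$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:3F2} (1) and \ref{lem:E}, the function
$$x_2^{-\nu_k}(\Phi_{jk}-\Phi_{0k})=E_k(\f_{jk}-\f_{0k})$$
is holomorphic on a neighborhood of $(1,0)$. The loop $\rho_3$ can be drawn in
this neighborhood, and it does not wind around $x_2=0$. Hence $\cM_3$ fixes
$\Phi_{jk}-\Phi_{0k}$. The same argument at the vertex $(0,1)$, with the roles
of $(x_1,b_1,b_2)$ and $(x_2,b_3,b_4)$ exchanged, shows that $\cM_3$ fixes
$\Phi_{0k}-\Phi_{00}$. So we can take $\Psi=\cM_3\Phi_{00}-\Phi_{00}$.
\end{proof}

Lagrange's interpolation formula says that $\sum_kq_kg(\b_{2k})=g(0)$ for
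every polynomial $g$ of degree at most $2$, and likewise for the $p_j$. Taking
$g=1$, $z$, $z^2$ and $z^3-\prod_k(z-\b_{2k})$, and their analogues for the
$p_j$, we obtain the values
\begin{equation}
\label{eq:Lagrange}
\begin{array}{c|cccc}
n&0&1&2&3\\ \hline
\sum_jp_j\b_{1j}^n&1&0&0&\b_1\b_2\\[1mm]
\sum_kq_k\b_{2k}^n&1&0&0&\b_3\b_4
\end{array}
\end{equation}

\begin{proposition}
\label{prop:Psi}
We have $\Psi=\sum_{j,k}c_{jk}\Phi_{jk}$, where
$$c_{jk}=-p_jq_kA(\b_{1j}\b_{2k}).$$
\end{proposition}

\begin{proof}
Put $f_n=\sum_kq_k\b_{2k}^n\Phi_{0k}$. Then $\cM_2f_n=f_{n-1}$ by
\eqref{eq:M1M2}. Lemma \ref{lem:common} and \eqref{eq:Lagrange} give
$$\cM_3f_2=f_2,\qquad\cM_3f_1=f_1,\qquad\cM_3f_0=f_0+\Psi.$$
Applying Lemma \ref{lem:loop} to $f_3$ and using \eqref{eq:gamma}, we find
\[
f_0+\Psi=(\cM_3\cM_2)^3f_3=\cM_\gamma f_0=f_0+\sum_{j,k}c_{jk}\Phi_{jk}.
\qedhere
\]
\end{proof}

No $c_{jk}$ vanishes, by \eqref{eq:cond}. Let $\mathbf F$ be the column vector
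with entries $c_{jk}\Phi_{jk}$, in the order
$$(jk)=(00),(10),(20),(01),(11),(21),(02),(12),(22).$$
It is a fundamental system by Proposition \ref{prop:basis}, and its entries
are constant multiples of the $F_{jk}$. The circuit matrix $M_n$ is defined by
the rule that continuation along $\rho_n$ changes $\mathbf F$ into
$M_n\mathbf F$. Let $\one=(1,\dots,1)$, and let $H$ be the diagonal matrix
with entries
$$
h_{jk}=\eta_j\eta'_k\prod_l\frac{\a_l-\b_{1j}\b_{2k}}{\a_l-1},
$$
where $\eta_0=\eta'_0=1$ and
\begin{align*}
\eta_1&=\frac{\b_2-1}{\b_1(\b_1-\b_2)},&
\eta_2&=\frac{\b_1-1}{\b_2(\b_2-\b_1)},\\
\eta'_1&=\frac{\b_4-1}{\b_3(\b_3-\b_4)},&
\eta'_2&=\frac{\b_3-1}{\b_4(\b_4-\b_3)}.
\end{align*}
These are the entries listed in \cite[Proposition 5.1]{KMO1}. We now reach the
theorem of Kaneko, Matsumoto and Ohara.

\begin{theorem}
\label{th:monod}
Under \eqref{eq:cond}, the circuit matrices with respect to $\mathbf F$ are
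\begin{align*}
M_1&=\diag(1,\b_1^{-1},\b_2^{-1},1,\b_1^{-1},\b_2^{-1},1,\b_1^{-1},\b_2^{-1}),\\
M_2&=\diag(1,1,1,\b_3^{-1},\b_3^{-1},\b_3^{-1},\b_4^{-1},\b_4^{-1},\b_4^{-1}),\\
M_3&=I_9+c_{00}H\tr\one\one.
\end{align*}
If $\lambda\ne1$, then $\one H\tr\one\ne0$ and
$$M_3=I_9-\frac{1-\lambda}{\one H\tr\one}\,H\tr\one\one.$$
\end{theorem}

\begin{proof}
The matrices $M_1$ and $M_2$ are given by \eqref{eq:M1M2}. Proposition
\ref{prop:Psi} says that $\Psi=\one\mathbf F$. So, by Lemma \ref{lem:common},
the loop $\rho_3$ adds $c_{jk}\one\mathbf F$ to the $(jk)$-entry of
$\mathbf F$. The definitions give $p_j/p_0=\eta_j$ and $q_k/q_0=\eta'_k$, hence
$c_{jk}=c_{00}h_{jk}$. This proves the first formula for $M_3$. For the second,
expand $A(z)=1+\cdots-z^3/(\a_1\a_2\a_3)$ and use \eqref{eq:Lagrange}:
\[
c_{00}\,\one H\tr\one=-\sum_{j,k}p_jq_kA(\b_{1j}\b_{2k})=\lambda-1.\qedhere
\]
\end{proof}

\begin{remark}
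\begin{enumerate}
\item
In \cite{KMO1}, the multiples of the $F_{jk}$ are fixed, up to a common
factor, by requiring $\one M_3=\lambda\one$. Our $\mathbf F$ satisfies this,
so it is the same fundamental system. That the condition $\lambda\ne1$ can be
dropped is remarked at the end of \cite[\S5]{KMO1}.
\item
None of $M_1,M_2,M_3$ is the identity. Together with Proposition
\ref{prop:basis}, this shows that, under \eqref{eq:cond}, the system $\cF$ has
rank $9$ and its singular locus in $\C^2$ is exactly $S$.
\end{enumerate}
\end{remark}

\end{document}
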